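\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ex}{\mathbf e}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{Hodge index and S-duality for two dimensional sheaves on Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The S-duality conjecture for Donaldson-Thomas invariants of two dimensional sheaves on a Calabi-Yau threefold is shown to be equivalent to the $SL(2,\IZ)$ invariance of a nonabelian cohomology class on an abelian variety. It follows that the conjecture does not depend on the K\"ahler class. Moreover, if the intersection form of a divisor class has two positive directions, the conjecture for this class follows from the conjecture for its summands. On elliptic $K3$ pencils this yields a proof of S-duality for all classes spanned by the section and the $K3$ fiber, with arbitrary multiplicities.
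\end{abstract}

\tableofcontents

\section{Introduction}

String theory predicts that generating series of Donaldson-Thomas invariants of two dimensional sheaves on a Calabi-Yau threefold are modular \cite{MSW,GSY,DM}. For reducible divisor classes the series should only be mock modular \cite{Man,ABMP}. The precise prediction for any number of components was obtained by Alexandrov and Pioline \cite{AP}. Mathematical results include sheaves supported on the fibers of a $K3$ pencil \cite{GS,GST,BCD} and the behavior of the series under flops \cite{To}. On elliptic threefolds, Diaconescu \cite{Di} related vertical sheaves to curves by a Fourier-Mukai transform, and asked which tools replace the Bogomolov inequality and the Hodge index theorem beyond $K3$ fibers. Recent accounts of the problem on one parameter threefolds are given in \cite{AFKPS,Sh}.

When the Picard rank is greater than one, a divisor class usually has summands which are not ample. The Hodge index theorem can fail for such a class, and then its invariants have no expansion in Siegel-Narain theta series. These classes cannot be ignored, since they enter the wall-crossing formulas of ample ones. The purpose of this paper is to treat all effective classes at once. It turns out that the failure of the Hodge index theorem forces modularity.

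\subsection{The main result}

Let $X$ be a smooth projective complex threefold with $K_X\simeq\CO_X$ and $H^1(\CO_X)=0$. Set $L=\Pic(X)/_{\rm torsion}$ and $V=L\otimes\IR$. Intersection products are written by juxtaposition. The charge of a two dimensional sheaf $F$ is
\[
\gamma=(p,\beta,n)=\big(\ch_1(F),\ \ch_2(F),\ \ch_3(F)+c_2\,\ch_1(F)/24\big),\qquad c_2=c_2(X).
\]
Here $p\in L$ is a nonzero effective class, $\beta\in p^2/2+L^*$ and $n+c_2p/24=\chi(F)\in\IZ$. Any such triple is called a charge of class $p$. The Euler form is $\chi(\gamma,\gamma')=\beta p'-\beta'p$. A nonzero effective class $p'$ is a summand of $p$, written $p'\leq p$, if $p-p'$ is effective or zero.

For $\sigma=(\omega,b)$, with $\omega\in V$ ample and $b\in V$, set
\[
\beta^b=\beta-pb,\qquad n^b=n-\beta b+pb^2/2,\qquad \mu_\sigma(\gamma)=\frac{\omega\beta^b}{\omega^2p}.
\]
Let $DT_\sigma(\gamma)\in\mathbb Q$ be the generalized Donaldson-Thomas invariant \cite{JS} of $\mu_\sigma$-semistable pure sheaves of charge $\gamma$. Call $\sigma$ generic if charges of equal slope have proportional $(p,\beta)$, and call $\omega$ generic if $(\omega,b)$ is generic for very general $b$. A very general $\omega$ is generic by the hard Lefschetz theorem. At generic $\sigma$ the Euler form vanishes on charges of equal slope, so twisted Gieseker stability gives the same invariants.

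By Riemann-Roch, $c_2p$ is even and $p^2p'\equiv pp'^2$ mod $2$. Hence there is a function $\psi:L\to\IR$ with $\psi(p+p')-\psi(p)-\psi(p')\equiv p^2p'/2$ mod $\IZ$, which will be fixed. Write $\ex(x)=e^{2\pi ix}$. For $\tau$ in the upper half plane put $y={\rm Im}\,\tau$ and $q=\ex(\tau)$, and write $z\in V_\IC$ as $z=c+\tau b$ with $b,c\in V$. Define
\begin{align}
e_\gamma(\tau,z)&=\ex\big(\psi(p)+\beta p/2+\beta z-n\tau\big),\label{eq:egamma}\\
H_\gamma(\zeta)&=DT_\sigma(\gamma)\,\ex(-pbz/2)\,e_\gamma(\tau,z)\exp\Big(2\pi i\zeta\,\omega\beta^b-\frac{\pi p\omega^2}{2y}\zeta^2\Big),\notag\\
K_{kl}&=\frac{\chi(\gamma_k,\gamma_l)}{2\pi i(\zeta_k-\zeta_l)}+\frac{\omega p_kp_l}{4\pi y}.\notag
\end{align}
Let $\ell_\gamma=\IR+iy\mu_\sigma(\gamma)$. For generic $\sigma$ the completed partition function of class $p$ is
\begin{equation}\label{eq:Z}
Z_p(\tau,z)=\sum_{m\geq1}\frac1{m!}\sum_{\substack{\gamma_1,\dots,\gamma_m\\p_1+\dots+p_m=p}}\int_{\ell_{\gamma_1}}\!\!\cdots\int_{\ell_{\gamma_m}}\Big(\sum_T\prod_{\{k,l\}\in T}K_{kl}\Big)\prod_{k=1}^mH_{\gamma_k}(\zeta_k)\,d\zeta_k,
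\end{equation}
where $T$ runs over the trees with vertex set $\{1,\dots,m\}$. Up to an elementary prefactor and a rescaling of the $\zeta_k$, this is the instanton generating function of \cite[Sect. 3]{AP}. Its modularity is the postulate from which the mock modular completions are derived in loc.\ cit. Formula \eqref{eq:Z} makes sense for every effective class, and it will be used to formulate the conjecture.

For $M\in SL(2,\IZ)$ with bottom row $(m_3,m_4)$, set $j=m_3\tau+m_4$ and define $v(M)$ by $\eta(M\tau)^2=v(M)\,j\,\eta(\tau)^2$.

\begin{defi}\label{Sdef}
S-duality holds for $p$ at a generic $\omega$ if every $p'\leq p$ satisfies the following conditions.

$(S.1)$ $|DT_{(\omega,b)}(\gamma)|\leq e^{o(N)}$ as $N\to\infty$, uniformly in $b\in V$ and in the charges $\gamma$ of class $p'$ with $\mu_{(\omega,b)}(\gamma)=0$ and $n^b\geq-N$.

$(S.2)$ $Z_{p'}(M\tau,z/j)=v(M)^{c_2p'/2}j^{-2}Z_{p'}(\tau,z)$ for all $M$ and $\tau$, and very general $z$.
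\end{defi}

Condition $(S.1)$ expresses convergence for $|q|<1$. When it holds, the wall-crossing from $b$ to $b+\lambda$, $\lambda\in L$, defines a cocycle $g(\tau)$ of the lattice $L+\tau L$. It takes values in a nilpotent group $G_\tau$, whose Lie algebra consists of one copy of the entire functions on $V_\IC$ for each $p'\leq p$. There are natural isomorphisms $M^*:G_{M\tau}\to G_\tau$. These objects are constructed in Sections \ref{wallsect} and \ref{thetasect}.

Finally, let $Q_p(x)=px^2$ be the intersection form of $p$ on $V$. It is positive on ample classes. Call $p$ {\it hyperbolic} if $Q_p$ has exactly one positive eigenvalue. Prime divisors and nef classes are hyperbolic by the Hodge index theorem.

\begin{theo}\label{main}
Let $p$ be any nonzero effective class on $X$.

$(i)$ If $(S.1)$ holds for all $p'\leq p$ at one ample class, then it holds at every ample class, and the series $Z_{p'}$ converge. In this case the following are equivalent.
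\begin{itemize}
\item[$(a)$] S-duality holds for $p$ at one generic $\omega$.
\item[$(b)$] S-duality holds for $p$ at every generic $\omega$.
\item[$(c)$] The cocycles $M^*g(M\tau)$ and $g(\tau)$ are cohomologous for all $M$ and $\tau$.
\end{itemize}

$(ii)$ Suppose $p$ is not hyperbolic. Then every $DT_\sigma(\gamma)$ of class $p$ is determined by finitely many invariants of classes $p'<p$. If S-duality holds for all $p'<p$, then it holds for $p$.
\end{theo}

In particular, a minimal counterexample to S-duality on any Calabi-Yau threefold must be hyperbolic. Statement $(c)$ involves only holomorphic functions. The proof, completed in Section \ref{proofsect}, identifies \eqref{eq:Z} with a coefficient of the solution of a Riemann-Hilbert problem which depends only on the cohomology class of $g(\tau)$. The obstructions to $(c)$ lie in the first cohomology of line bundles on $V_\IC/(L+\tau L)$, and this group vanishes when $p$ is not hyperbolic.

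Several ideas are borrowed from earlier work. S-duality is described as an invariance of transition functions on twistor space in \cite{AP12,ABMP}. The Riemann-Hilbert problem is of the type introduced in \cite{GMN}, and ordered integrals like those in Lemma \ref{treelemma} appear in \cite{AMP}. The construction of the cocycle follows \cite{Br}. A relation between indefinite theta series and the first cohomology of line bundles on abelian surfaces was found in \cite{Po}.

\subsection{Arbitrary fiber degree on elliptic $K3$ pencils}

Let $\pi:X\to B$ be a generic Calabi-Yau Weierstrass model over $B=\IF_a$, $a\in\{0,1\}$, as in \cite[Sect. 1.2]{Di}. Let $\Theta$ be the section, $\Xi$ the class of the ruling of $B$, and $D=\pi^*\Xi$ the class of the $K3$ fiber. The sheaves studied in \cite{Di} have degree zero on the elliptic fibers. The next result allows any degree $r$.

\begin{theo}\label{pencil}
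$(i)$ S-duality holds for $r\Theta+kD$ for all $r,k\geq0$, not both zero.

$(ii)$ Let $C$ be a nonzero effective class on $B$ and let $r_0=\lfloor|K_B\cdot C|/8\rfloor$. If S-duality holds for $r_0\Theta+\pi^*C$, then it holds for $r\Theta+\pi^*C$ for all $r\geq0$.
\end{theo}

For $r,k>0$ the sheaves in $(i)$ are supported on reducible, and in general nonreduced, surfaces. The sum \eqref{eq:Z} then has terms with up to $r+k$ constituents. These classes are not hyperbolic, so Theorem \ref{main} reduces the statement to the rays $r=0$ and $k=0$. On the first ray the required formula is that of \cite{BCD}. On the second, explicit completions were found in \cite{Al} from the modular anomaly equation, and related series are studied through scattering diagrams in \cite{Ar,qP}. Section \ref{pencilsect} proves what is needed on both rays. Multiples of the section are again handled by the failure of the Hodge index theorem: it gives linear equations which determine their invariants.

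The full conjecture is not proved here. Theorem \ref{main}$(ii)$ says nothing about a hyperbolic class, and the classes in Theorem \ref{pencil}$(i)$ lie on a face of the effective cone. For an ample class, Theorem \ref{main}$(i)$ leaves an obstruction in a finite dimensional vector space, whose vanishing requires further geometric input.

\section{Wall-crossing for two dimensional sheaves}\label{wallsect}

This section constructs the wall-crossing cocycle and estimates its coefficients. Fix a finite set $\CP$ of nonzero effective classes which contains all summands of its elements. All charges have class in $\CP$. Fix also a very ample class $H$ and a Euclidean norm on $V$. The symbol $\CK$ denotes a compact convex set of parameters $\sigma$. Note that replacing $b$ by $b+s\omega$ lowers all slopes by $s$ and preserves semistability.

\subsection{A Bogomolov inequality}

Boundedness results of the following kind are proved in \cite{PRT}. Since a quadratic bound in all components of $\beta$ will be needed, a direct argument is given.

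\begin{lemm}\label{efflemma}
There is a finite set $\Sigma\subset V^*$ such that, for any globally generated two dimensional sheaf $G$ of class in $\CP$, $\ch_2(G)$ is the sum of an element of $\Sigma$ and an effective, possibly zero, curve class.
\end{lemm}

{\it Proof.} Adding one section at a time filters $G$ by sheaves $\CO_Y$. If $E$ is the divisorial part of $Y$, the kernel of $\CO_Y\to\CO_E$ has dimension at most one. Hence $\ch_2(\CO_Y)+E^2/2$ is effective. The divisors $E$ add up to $\ch_1(G)$. \hfill$\Box$

\medskip
Twisting by a fixed multiple of $H$ gives the following consequence.

\smallskip\noindent
$(*)$ If $F$ varies in a bounded family and $\sigma$ in $\CK$, the two dimensional quotients of $F$ with $\mu_\sigma$ below a fixed constant have finitely many values of $(\ch_1,\ch_2)$.
\smallskip

\noindent In particular Harder-Narasimhan filtrations exist for real $\sigma$, and semistability is open by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}.

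\begin{prop}\label{bogomolov}
Given $\CK$, there are $R,\epsilon>0$ such that every $\mu_\sigma$-semistable sheaf of slope zero, $\sigma\in\CK$, satisfies $n\leq R-\epsilon\|\beta\|^2$.
\end{prop}

{\it Proof.} Implied constants depend only on $\CK$ and $\CP$. Let $F$ be such a sheaf and $m\geq1$. Let $G\subset F(mH)$ be the subsheaf generated by global sections. Semistability gives $\omega\,\ch_2(G)\leq O(m)$, so $H\ch_2(G)\leq O(m)$ by Lemma \ref{efflemma}. The same lemma bounds $H\ch_2$ from below on quotients of $G$. Therefore the maximal $H$-slope of $G$ is at most $O(m)$. The Le Potier-Simpson estimate \cite[Thm. 3.3.1]{HL} yields $h^0(F(mH))=O(m^2)$.

The sheaf $F^D={\mathcal Ext}^1(F,\CO_X)$ is semistable of slope zero at $(\omega,-b)$. By Serre duality, $h^2(F(-mH))=h^0(F^D(mH))=O(m^2)$.

For $\lambda\in L$ choose a line bundle $E$ of class $\lambda$ and $m=O(1+\|\lambda\|)$ such that $E^{\pm1}(mH)$ are globally generated. General sections give injections $F(-mH)\to F\otimes E\to F(mH)$, with cokernels of dimension at most one. Hence
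\[
n+c_2p/24+\beta\lambda+p\lambda^2/2=\chi(F\otimes E)\leq h^0(F(mH))+h^2(F(-mH))=O(1+\|\lambda\|^2).
\]
Identify $V^*$ with $V$, and take for $\lambda$ a lattice point nearest to a small fixed positive multiple of $\beta$. \hfill$\Box$

\begin{lemm}\label{bounded}
The sheaves of charge $\gamma$ which are semistable at some point of $\CK$ form a bounded family.
\end{lemm}

{\it Proof.} One may assume $(H,0)\in\CK$. The sheaves which are semistable at $(H,0)$ are bounded \cite[Thm. 3.3.7]{HL}. Suppose $F$ is semistable at $\sigma$ but not at $(H,0)$. By $(*)$, at some point of the segment joining these parameters, $F$ is an extension of two nonzero semistable sheaves of the same slope. This slope is bounded, so Proposition \ref{bogomolov} leaves finitely many possibilities for their charges. The claim follows by induction on the class. \hfill$\Box$

\subsection{The wall-crossing cocycle}

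Consider the nilpotent Lie algebra with basis $e_\gamma$ and bracket
\begin{equation}\label{eq:bracket}
[e_\gamma,e_{\gamma'}]=(-1)^{\chi(\gamma,\gamma')}\chi(\gamma,\gamma')\,e_{\gamma+\gamma'},
\end{equation}
the right hand side being zero if $p+p'\notin\CP$. Put $|p|=H^2p$. Given constants $R,\epsilon$ attached to $\CK$, let $\Gamma_\CK$ be the set of charges with $n\leq R|p|-\epsilon\|\beta\|^2/|p|$. It spans a subalgebra by the Cauchy-Schwarz inequality. The function $R|p|-n$ is additive and nonnegative on $\Gamma_\CK$. The subset $\Gamma_{\CK,N}$ where it is at most $N$ therefore spans a quotient $\fg_{\CK,N}$, whose dimension grows polynomially in $N$. For $\lambda\in L$ write $\gamma(\lambda)=(p,\beta^{-\lambda},n^{-\lambda})$.

\begin{defi}\label{systemdef}
A wall-crossing system is a collection of complex numbers $\Omega_\sigma(\gamma)$ with the following properties.

$(W.1)$ $\Omega_{(\omega,b+\lambda+s\omega)}(\gamma(\lambda))=\Omega_{(\omega,b)}(\gamma)$ for $\lambda\in L$ and $s\in\IR$.

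$(W.2)$ For each $\CK$ there are $R,\epsilon>0$ such that $n\leq R-\epsilon\|\beta\|^2$ whenever $\sigma\in\CK$, $\mu_\sigma(\gamma)=0$ and $\Omega_\sigma(\gamma)\neq0$.

$(W.3)$ Given $N$ and an interior point $\sigma_0$ of $\CK$, for $\sigma$ sufficiently close to $\sigma_0$ one has
\begin{equation}\label{eq:wall}
\exp\Big(-\!\!\sum_{\mu_{\sigma_0}(\gamma)=0}\!\!\Omega_{\sigma_0}(\gamma)e_\gamma\Big)=\prod_{s}\exp\Big(-\!\!\sum_{\mu_{\sigma_0}(\gamma)=0,\ \mu_\sigma(\gamma)=s}\!\!\Omega_\sigma(\gamma)e_\gamma\Big)
\end{equation}
in $\exp\fg_{\CK,N}$. The sums are over $\Gamma_{\CK,N}$, and $s$ decreases from left to right.
\end{defi}

By $(W.1)$, the bound in $(W.2)$ can also be written $n^b\leq R-\epsilon\|\beta^b\|^2$, for all $b\in V$ and $\omega$ in a compact set, with different constants.

\begin{lemm}
The invariants $DT_\sigma(\gamma)$ form a wall-crossing system.
\end{lemm}

{\it Proof.} Tensoring by line bundles gives $(W.1)$, and $(W.2)$ is Proposition \ref{bogomolov}. For $(W.3)$, consider the sheaves $F$ with charge in $\Gamma_{\CK,N}$ which are semistable somewhere in $\CK$. By Lemma \ref{bounded} and $(*)$, for $\sigma$ near $\sigma_0$, every strict inequality between the $\sigma_0$-slopes of $F$ and of a quotient of $F$ persists at $\sigma$. Hence $\mu_\sigma$-semistability of $F$ implies $\mu_{\sigma_0}$-semistability. Moreover, if $F$ is $\mu_{\sigma_0}$-semistable, so are its $\mu_\sigma$-Harder-Narasimhan factors, with the same $\sigma_0$-slope.

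Thus a sheaf with charge in $\Gamma_{\CK,N}$ is $\mu_{\sigma_0}$-semistable of slope zero exactly when all its $\mu_\sigma$-factors have charge in $\Gamma_{\CK,N}$ and $\sigma_0$-slope zero. This is a product identity in the Hall algebra. The logarithm of each factor is supported on virtual indecomposables \cite[Thm. 8.7]{Jo}. The Lie algebra morphism of \cite[Thm. 5.14]{JS} maps it to the corresponding exponent in \eqref{eq:wall}. \hfill$\Box$

\medskip
Given a wall-crossing system, let $U_{\sigma_0}(\sigma)$ be the product of the factors with $s>0$ in \eqref{eq:wall}. Suppose $\sigma_1$ is near $\sigma_0$ and $\sigma$ is near $\sigma_1$. Applying $(W.1)$ and $(W.3)$ to each slope at $\sigma_1$ gives
\[
U_{\sigma_0}(\sigma)=U_{\sigma_0}(\sigma_1)\,U_{\sigma_1}(\sigma).
\]
So the local functions $U_{\sigma_0}$ differ by locally constant left factors. By convexity there is a function $U$ on the interior of $\CK$, unique up to a constant left factor, such that $U(\sigma)=U(\sigma_0)U_{\sigma_0}(\sigma)$ near each $\sigma_0$. Set $g(\sigma,\sigma')=U(\sigma)^{-1}U(\sigma')$. Letting $N$ and $\CK$ grow, one obtains formal series satisfying
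\begin{equation}\label{eq:groupoid}
g(\sigma,\sigma')g(\sigma',\sigma'')=g(\sigma,\sigma''),\qquad g(\sigma+\lambda,\sigma'+\lambda)=\lambda\,g(\sigma,\sigma').
\end{equation}
Here $\lambda\in L$ translates $b$ and acts by $e_\gamma\mapsto e_{\gamma(\lambda)}$. For $\sigma=(\omega,b)$ and $s>0$,
\begin{equation}\label{eq:ray}
g\big(\sigma,(\omega,b+s\omega)\big)=\prod_{0<t\leq s}\exp\Big(\sum_{\mu_\sigma(\gamma)=t}\Omega_\sigma(\gamma)e_\gamma\Big),
\end{equation}
where $t$ increases from left to right.

\subsection{Growth of the invariants}

A class will be called {\it tempered} if the numbers $\Omega_\sigma(\gamma)$ of that class satisfy the bound $(S.1)$, locally uniformly in $\omega$.

\begin{lemm}\label{jumps}
Suppose all classes $p'<p$ are tempered. Let $\gamma$ be of class $p$, and let $\omega,\omega'$ lie in a fixed compact set. If $n^b\geq-N$ and $\|\beta^b\|,\|b'-b\|=O(\sqrt N)$, then
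\[
|\Omega_{(\omega,b)}(\gamma)-\Omega_{(\omega',b')}(\gamma)|\leq e^{o(N)}.
\]
\end{lemm}

{\it Proof.} Join the two parameters by a segment, and add to $b$ the multiple of $\omega$ which makes the slope of $\gamma$ zero. The resulting path has length $O(\sqrt N)$, and $n^b\geq-O(N)$ along it. Cut it into $O(\sqrt N)$ pieces and translate each piece into a fixed $\CK$, using $(W.1)$. On each piece the translated charge either lies outside $\Gamma_\CK$, so that its invariant vanishes, or belongs to $\Gamma_{\CK,N'}$ with $N'=O(N)$.

Along the path, the slope of any charge is a rational function of bounded degree. By \eqref{eq:wall}, $\Omega(\gamma)$ can only jump at an isolated zero of the slope of an element of $\Gamma_{\CK,N'}$. There are polynomially many such points. At each of them the Baker-Campbell-Hausdorff formula gives
\begin{equation}\label{eq:BCH}
\Omega_{\sigma_0}(\gamma)e_\gamma=\Omega_\sigma(\gamma)e_\gamma-\frac12\sum_{\substack{\gamma_1+\gamma_2=\gamma\\\mu_\sigma(\gamma_1)>\mu_\sigma(\gamma_2)}}\Omega_\sigma(\gamma_1)\Omega_\sigma(\gamma_2)[e_{\gamma_1},e_{\gamma_2}]+\cdots.
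\end{equation}
All charges here have $\sigma_0$-slope zero, and the omitted terms have at least three factors. There are polynomially many correction terms. Each is a bounded constant times a product of a bounded number of Euler pairings and of invariants of smaller classes. \hfill$\Box$

\begin{coro}\label{growth}
$(i)$ If $(S.1)$ holds at one ample class for all classes in $\CP$, then these classes are tempered.

$(ii)$ If all classes in $\CP$ are tempered, then $\log g(\sigma,\sigma')$ converges under the substitution \eqref{eq:egamma}. The convergence is absolute and locally uniform in $(\tau,z,\sigma,\sigma')$.

$(iii)$ Suppose $p$ is not hyperbolic. Then each $\Omega_\sigma(\gamma)$ of class $p$ is determined by finitely many invariants of smaller classes. If these classes are tempered, so is $p$.
\end{coro}

{\it Proof.} Statement $(i)$ follows from Lemma \ref{jumps} by induction on the class. For $(ii)$, the same count of walls writes the image of $g(\sigma,\sigma')$ in $\exp\fg_{\CK,N}$ as a product of polynomially many exponentials, with coefficients $e^{o(N)}$. Its logarithm has coefficients $e^{o(N)}$ by nilpotency, and $\|\beta\|=O(\sqrt N)$ on $\Gamma_{\CK,N}$.

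For $(iii)$, fix a plane on which $Q_p$ is positive definite. It contains a unit vector $\lambda$ with $\omega p\lambda=0$. Suppose $\gamma$ has slope zero at $(\omega,b)$ and $n^b\geq-N$. Choose the sign of $\lambda$ so that $\beta^b\lambda\leq0$. For $t\geq0$ the slope of $\gamma$ at $(\omega,b+t\lambda)$ is still zero, while
\[
n^{b+t\lambda}\geq-N+t^2p\lambda^2/2.
\]
By $(W.2)$ the invariant vanishes for some $t=O(\sqrt N)$. Its value at $t=0$ is therefore a finite sum of jumps \eqref{eq:BCH}, to which Lemma \ref{jumps} applies. \hfill$\Box$

\section{Theta line bundles and S-duality}\label{thetasect}

This section proves Theorem \ref{main}. The cocycle is first realized on an abelian variety, and the series \eqref{eq:Z} is then recovered from its cohomology class.

\subsection{The action of the Jacobi group}

Let $\fg_\tau=\bigoplus_{p\in\CP}\CO(V_\IC)$. For $f$ of degree $p$ and $f'$ of degree $p'$ define
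\begin{equation}\label{eq:poisson}
[f,f']=\frac1{2\pi i}\big(f'\,\partial_{p'}f-f\,\partial_pf'\big),
\end{equation}
of degree $p+p'$, where $\partial_p$ is the derivative in the direction $p$. Set $G_\tau=\exp\fg_\tau$. The functions \eqref{eq:egamma} satisfy \eqref{eq:bracket}, by the choice of $\psi$. Since the triple product is symmetric, multiplication in degree $p$ by $\exp(\alpha\,pz^2+p\xi z+l(p))$ is an automorphism for any $\alpha\in\IC$, $\xi\in V_\IC$ and linear form $l$.

An element $u=\nu+\tau\lambda$ of the lattice $\Pi_\tau=L+\tau L$ acts on $\fg_\tau$ by the automorphism
\[
(uf)(z)=(-1)^{p^2(\lambda+\nu)}\,\ex(p\lambda z-\tau p\lambda^2/2)\,f(z-u).
\]
One has $ue_\gamma=e_{\gamma(\lambda)}$. In terms of $\phi(b,c)=\ex(-pbz/2)f(z)$, the action reads
\begin{equation}\label{eq:unitary}
(u\phi)(b,c)=(-1)^{p(\lambda^2+\lambda\nu+\nu^2)}\,\ex\big(p(\lambda c-\nu b)/2\big)\,\phi(b-\lambda,c-\nu).
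\end{equation}
In particular it preserves the pointwise norm $\|f\|=|\phi|=|f|\,e^{\pi ypb^2}$. Note that $\|e_\gamma\|=e^{2\pi yn^b}$. Define $M^*:\fg_{M\tau}\to\fg_\tau$ by
\[
(M^*f)(z)=v(M)^{-c_2p/2}\,j\,\ex\big(m_3\,pz^2/2j\big)\,f(z/j).
\]
This is an isomorphism of Lie algebras, the factor $j$ compensating for the derivative in \eqref{eq:poisson}. On $\phi$ it acts by the constant $v(M)^{-c_2p/2}j$ and a unimodular substitution in $(b,c)$. Formula \eqref{eq:unitary} is invariant under such substitutions. Hence $M^*$ intertwines the lattice actions, the lattices being identified by $\Pi_\tau=j\,\Pi_{M\tau}$.

A cocycle is a map $g:\Pi_\tau\to G_\tau$ with $g_{u+u'}=g_u\cdot u(g_{u'})$. It is cohomologous to the cocycles $k^{-1}g_u\,u(k)$, $k\in G_\tau$. Given a tempered wall-crossing system and a base point $\sigma_0$, define
\[
g(\tau)_{\nu+\tau\lambda}=g(\sigma_0,\sigma_0+\lambda).
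\]
By \eqref{eq:groupoid} and Corollary \ref{growth}, this is a cocycle whose class does not depend on $\sigma_0$.

\subsection{A Riemann-Hilbert problem}

A {\it frame} of a cocycle $g$ is a map $\Psi:V_\IC\to G_\tau$, not necessarily continuous, such that
\[
\Psi(x+u)=g_u\cdot u(\Psi(x))
\]
and such that $\log\Psi$ maps bounded sets to locally uniformly bounded families of functions. For example, $\Psi(x)=g(\sigma_0,(\omega,{\rm Im}\,x/y))$ is a frame of $g(\tau)$ for any ample $\omega$.

Fix $\omega$ and $z=c+\tau b$. For $x=z+w$ set
\[
F_p(x)=\ex(-pbz/2-pbw)\exp(-\pi pw^2/2y).
\]
A direct computation gives
\begin{equation}\label{eq:fock}
|F_pf|(x)=\|f\|(x)\,\exp(-\pi pw\bar w/2y).
\end{equation}
Let $\fh=\bigoplus_{p\in\CP}\IC[[w]]$ be the formal power series on $V_\IC$, with the bracket \eqref{eq:poisson}. Holomorphy, limits and integrals in $\fh$ are understood coefficient by coefficient. For $\zeta\in\IC$, let $\iota_\zeta f$ be the Taylor series of $(F_pf)(z+\zeta\omega+w)$. Then $\iota_\zeta:\fg_\tau\to\fh$ is a homomorphism.

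Given a cocycle $g$ with frame $\Psi$, consider the problem of finding an entire function $E:\IC\to\exp\fh$ and an element $I\in\fh$ such that
\begin{equation}\label{eq:RH}
\Phi(\zeta)=E(\zeta)\cdot\iota_\zeta\Psi(z+\zeta\omega)\quad{\rm satisfies}\quad\log\Phi(\zeta)=-\frac{I}{2\pi i\zeta}+o(1/\zeta)
\end{equation}
as $|\zeta|\to\infty$. There is at most one solution, by Liouville's theorem. When it exists, let $Z_p[g](z)$ be the value at $w=0$ of the degree $p$ part of $I$.

\begin{lemm}\label{invariance}
$(i)$ The existence and the value of $Z_p[g]$ do not depend on the frame, and depend only on the cohomology class of $g$.

$(ii)$ If $g$ is a cocycle of $\Pi_{M\tau}$, then $Z_p[M^*g](z)=v(M)^{-c_2p/2}j^2Z_p[g](z/j)$.

$(iii)$ Let $p$ be maximal in $\CP$ and let $\delta$ be an additive cocycle of degree $p$. Then $Z_p[g\exp\delta]=Z_p[g]+Z_p[\exp\delta]$ whenever the right hand side is defined.
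\end{lemm}

{\it Proof.} The ratio $k(x)=\Psi(x)^{-1}\Psi'(x)$ of two frames satisfies $k(x+u)=u(k(x))$. So $\|\log k(x)\|$ is bounded on the unit ball around $x$, uniformly in $x$. Since $p\omega^2>0$ for all $p\in\CP$, equation \eqref{eq:fock} shows that $\iota_\zeta\log k(z+\zeta\omega)=O(e^{-\epsilon|\zeta|^2})$ for some $\epsilon>0$. Hence $E$ and $I$ are unchanged. Passing to a cohomologous cocycle multiplies the frame on the left by a constant element of $G_\tau$, whose image under $\iota_\zeta$ is absorbed in $E$. This proves $(i)$.

For $(ii)$, let $F'_p$ be the function attached to $(M\tau,z/j)$. Then
\[
(F_p\,M^*f)(x)=v(M)^{-c_2p/2}\,j\,(F'_pf)(x/j).
\]
Indeed, the ratio of the two sides is holomorphic, has modulus one by \eqref{eq:fock}, and equals one at $x=z$. Therefore the two problems \eqref{eq:RH} correspond under multiplication by $v(M)^{-c_2p/2}j$ and the substitution $(\zeta,w)\mapsto(\zeta/j,w/j)$. The substitution contributes the second factor of $j$.

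Statement $(iii)$ holds because degree $p$ is central, so frames and solutions can be multiplied. \hfill$\Box$

\begin{lemm}\label{treelemma}
Let $g(\tau)$ be the cocycle of a tempered wall-crossing system, and let $\sigma=(\omega,b)$ be generic. Then the series \eqref{eq:Z}, with $\Omega$ in place of $DT$, converges and equals $Z_p[g(\tau)](z)$.
\end{lemm}

{\it Proof.} Take $\sigma_0=\sigma$ and the frame given above. Set $J_\gamma(\zeta)=\Omega_\sigma(\gamma)\,\iota_\zeta e_\gamma$. Explicitly,
\[
J_\gamma(\zeta)=H_\gamma(\zeta)\,Y_{p,\xi},\qquad Y_{p,\xi}=\ex(\xi w)\,e^{-\pi pw^2/2y},\qquad\xi=\beta^b+\frac{i\zeta}{2y}\,\omega p.
\]
One has $[Y_{p_1,\xi_1},Y_{p_2,\xi_2}]=\kappa_{12}Y_{p_1+p_2,\xi_1+\xi_2}$, where
\begin{equation}\label{eq:kappa}
\kappa_{12}=\xi_1p_2-\xi_2p_1=2\pi i(\zeta_1-\zeta_2)K_{12}.
\end{equation}

First keep only finitely many charges in \eqref{eq:ray}. Then $\Phi$ must be holomorphic away from the lines $\ell_\gamma$. On crossing a line upwards it is multiplied on the right by $\exp\sum J_\gamma(\zeta)$, the sum being over the charges attached to that line. A solution exists by induction on the class, since each step is an additive jump problem with Gaussian decay, solved by a Cauchy integral.

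Both $I$ and \eqref{eq:Z} are now polynomials in the numbers $\Omega_\sigma(\gamma)$. To compare them, one may replace each of these numbers by a sum of commuting variables of square zero. Elements $J_\gamma(\zeta)$ attached to the same line commute, and the corresponding $K_{kl}$ have no pole, because $\sigma$ is generic. So each variable may be given its own, slightly displaced, line. This does not change $I$ or \eqref{eq:Z}. The jumps then have the form $1+J_\alpha$.

Represent $\fh$ faithfully by its adjoint action on $\fh\oplus\IC[[w]]$, the last summand having degree zero. Cauchy's formula gives
\[
\Phi(\zeta)=1+\sum_\alpha\int_{\ell_\alpha}\frac{\Phi(\zeta')J_\alpha(\zeta')\,d\zeta'}{2\pi i(\zeta'-\zeta)}.
\]
Iterating this equation yields
\[
I=\sum_{m\geq1}\sum_{\alpha_1,\dots,\alpha_m}\int\frac{J_{\alpha_1}(\zeta_1)\cdots J_{\alpha_m}(\zeta_m)}{\prod_{k<m}2\pi i(\zeta_k-\zeta_{k+1})}\,d\zeta_1\cdots d\zeta_m.
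\]
Now for arbitrary elements $Y_k=Y_{p_k,\xi_k}$ and independent variables $\zeta_k$,
\begin{equation}\label{eq:trees}
\sum_{\rho\in S_m}\frac{Y_{\rho(1)}\cdots Y_{\rho(m)}}{\prod_{k<m}(\zeta_{\rho(k)}-\zeta_{\rho(k+1)})}=\Big(\sum_T\prod_{\{k,l\}\in T}\frac{\kappa_{kl}}{\zeta_k-\zeta_l}\Big)\,Y_{\sum p_k,\sum\xi_k}.
\end{equation}
Indeed, for $m\geq2$ both sides vanish at $\zeta_m=\infty$ and have simple poles at $\zeta_m=\zeta_k$. On either side, the coefficient of $1/(\zeta_k-\zeta_m)$ is the same expression in $m-1$ elements, with $Y_k$ replaced by $[Y_k,Y_m]$. On the right this follows by contracting the edge $\{k,m\}$, since $\kappa$ is bilinear. So \eqref{eq:trees} holds by induction. Substituting \eqref{eq:kappa} and setting $w=0$ gives \eqref{eq:Z}.

It remains to include all charges. Let $\gamma$ have slope $s$, and put $b'=b+s\omega$. For $|{\rm Im}\,\zeta-ys|\leq1$, the norm $\|e_\gamma\|$ is bounded on the unit ball around $z+\zeta\omega$ by $\exp(2\pi yn^{b'}+O(1+\|\beta^{b'}\|))$. Multiply by $|\Omega_\sigma(\gamma)|$ and sum over the charges with slope in a unit interval. The result is bounded independently of the interval, by $(W.1)$, $(W.2)$ and temperedness. Using \eqref{eq:fock}, for some $\epsilon>0$ each Taylor coefficient satisfies
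\[
\sum_\gamma|J_\gamma|_*<\infty,\qquad|J_\gamma|_*=\sup_{|{\rm Im}\,\zeta-y\mu_\sigma(\gamma)|\leq1}e^{\epsilon|\zeta|^2}|J_\gamma(\zeta)|.
\]
The Cauchy transform of such a function is $O(|J_\gamma|_*/(1+|\zeta|))$. Shifting the contour shows that, from either side, it continues across $\ell_\gamma$ to a strip of half the width with the same bound. Hence all the above integrals are bounded by products of these norms, the tree integrals being performed from the leaves inwards. It follows that $\Phi$ and $\zeta(\Phi-1)$ converge uniformly as the finite set of charges grows, and that $E$ converges locally uniformly. The limit solves \eqref{eq:RH}. \hfill$\Box$

\subsection{Abelian cocycles}

The degree $p$ part of $\fg_\tau$ defines a line bundle $\CL_p$ on $A_\tau=V_\IC/\Pi_\tau$. Its cohomology is the cohomology of $\Pi_\tau$ with values in $\CO(V_\IC)$.

For hyperbolic $p$, let $B_p=(p^2/2+L^*)\cap pV$. The cardinality $d(p)$ of $B_p/pL$ is the absolute discriminant of $Q_p$ on the quotient of $L$ by the radical. For $\beta=pb_*\in B_p$ set $n(\beta)=pb_*^2/2$, so that the triple $(p,\beta,n(\beta))$ has $n^b=p(b-b_*)^2/2$. If its slope at $(\omega,b)$ is zero, then $b-b_*$ is $Q_p$-orthogonal to $\omega$. Therefore
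\begin{equation}\label{eq:hodge}
n^b\leq-\epsilon\|\beta^b\|^2
\end{equation}
for some $\epsilon>0$, locally uniformly in $\omega$.

Given $h:B_p/pL\to\IC$, assign to this triple the number $h(\beta)$, independently of $\sigma$. This is a tempered wall-crossing system for the abelian Lie algebra of degree $p$. Here the integrality condition on $n$ is dropped, since only discreteness was used above. The corresponding additive cocycle is
\begin{equation}\label{eq:delta}
\delta^h_{\nu+\tau\lambda}=\sum_{\beta\in B_p}\big({\bf1}_{\mu_{\sigma_0}>0}-{\bf1}_{\mu_{\sigma_0+\lambda}>0}\big)\,h(\beta)\,e_{(p,\beta,n(\beta))}.
\end{equation}

\begin{lemm}\label{Hone}
If $p$ is not hyperbolic, then $H^1(A_\tau,\CL_p)=0$. If $p$ is hyperbolic, every class in $H^1(A_\tau,\CL_p)$ is represented by a unique $\delta^h$. It is zero if $Z_p[\exp\delta^h]$ vanishes for very general $z$.
\end{lemm}

{\it Proof.} The Hermitian form of $\CL_p$ is $-pw\bar w/y$. By \cite[Thm. 3.5.5]{BL}, the cohomology vanishes in degrees below the number of its negative eigenvalues. This proves the first claim. The bundle $\CL_p$ is trivial on the subtorus defined by the radical of $Q_p$. So the same theorem gives $h^1(\CL_p)=d(p)$ in the hyperbolic case.

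By Lemma \ref{treelemma}, $Z_p[\exp\delta^h]$ is the Siegel-Narain theta series
\begin{equation}\label{eq:siegel}
\sqrt{\frac{2y}{p\omega^2}}\ \ex(-pbz/2)\sum_{\beta\in B_p}h(\beta)\,e_{(p,\beta,n(\beta))}(\tau,z)\exp\Big(-2\pi y\frac{(\omega\beta^b)^2}{p\omega^2}\Big).
\end{equation}
It is continuous in $z$, and its Fourier expansion in $c$ determines $h$. Hence $h\mapsto[\delta^h]$ is injective, and it is bijective by dimension. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}\label{proofsect}

Statement $(i)$ will be proved for an arbitrary set $\CP$ as above. The assertions on growth and convergence are Corollary \ref{growth}$(i)$ and Lemma \ref{treelemma}. Condition $(c)$ implies $(b)$ by Lemmas \ref{invariance} and \ref{treelemma}, and $(b)$ implies $(a)$.

Assume $(a)$, and set $g=g(\tau)$, $g'=M^*g(M\tau)$. Let $p$ be maximal in $\CP$. By induction, $g$ and $g'$ are cohomologous modulo the central subgroup of degree $p$. Replacing $g'$ by a cohomologous cocycle, one has $g'=g\exp\delta$ for an additive cocycle $\delta$ of degree $p$. If $p$ is not hyperbolic, $\delta$ is a coboundary by Lemma \ref{Hone}. Otherwise one may assume $\delta=\delta^h$. Lemma \ref{invariance} and $(S.2)$ then give
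\[
Z_p[\exp\delta^h]=Z_p[g']-Z_p[g]=0
\]
for very general $z$. Hence $h=0$, which proves $(c)$.

For $(ii)$, let $\CP$ be the set of summands of $p$. Corollary \ref{growth}$(iii)$ gives the first assertion, and shows that $p$ is tempered if S-duality holds for all $p'<p$. By $(i)$, condition $(c)$ then holds for $\CP\setminus\{p\}$. The remaining difference $\delta$ is a coboundary because $H^1(A_\tau,\CL_p)=0$. So $(c)$ holds for $\CP$. \hfill$\Box$

\section{Sections and fibers of elliptic $K3$ pencils}\label{pencilsect}

In this section $\pi:X\to B=\IF_a$ is as in Theorem \ref{pencil}. Let $C_0$ be a section of the ruling with $C_0^2=-a$, let $D'=\pi^*C_0$, and let $f$ be the elliptic fiber class. Curves in $B$ are identified with curves in $\Theta$. The classes $\Theta,D,D'$ form a basis of $L$ \cite[Lemma 2.1]{Di}. By genericity, the members of $|D|$ are integral $K3$ surfaces with at most nodes. For $a=0$ the same holds for $|D'|$, and for $a=1$ the divisor $D'$ is a smooth rational elliptic surface.

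\begin{lemm}\label{signature}
The effective classes are the nonnegative combinations of $\Theta,D,D'$. For $r>0$, an effective class $r\Theta+\pi^*C$ is hyperbolic if and only if $C\cdot(C+rK_B)\geq0$.
\end{lemm}

{\it Proof.} Let $r\Theta+\pi^*C$ be the class of a prime divisor other than $\Theta$. Its degree $r$ on $f$ is nonnegative, and its restriction $C+rK_B$ to $\Theta$ is effective or zero. So $C$ is effective. For the second claim, write $x=\alpha(\Theta-\pi^*K_B)+\pi^*\xi$. Then
\[
(r\Theta+\pi^*C)x^2=r\xi^2+2\alpha\,C\cdot\xi-\alpha^2K_B\cdot C=r\Big(\xi+\frac\alpha rC\Big)^2-\frac{\alpha^2}r\,C\cdot(C+rK_B).
\]
The intersection form of $B$ has signature $(1,1)$. \hfill$\Box$

\medskip
In particular, $r\Theta+kD$ and $r\Theta+D'$ are not hyperbolic for $r,k>0$.

\subsection{Multiples of the $K3$ fiber}

Sheaves supported on $K3$ fibers have $\beta$ in the even unimodular lattice $\IZ\Xi\oplus\IZ f$, with $\Xi^2=-2$, $\Xi\cdot f=1$, $f^2=0$. The triple $(k,\beta,n)$ is their Mukai vector. Define $\rho(l)$ by
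\[
\sum_l\rho(l)q^l=-2E_4E_6/\eta^{24}.
\]
The following formula was derived in \cite{BCD}, extending the one conjectured in \cite{Di}. A proof from known theorems is included for completeness.

\begin{lemm}\label{hecke}
For $k\geq1$,
\begin{equation}\label{eq:hecke}
DT_\sigma(kD,\beta,n)=\sum_{d|(k,\beta,n)}\frac1{d^2}\,\rho\Big(\frac{\beta^2-2kn}{2d^2}\Big).
\end{equation}
Moreover S-duality holds for $kD$.
\end{lemm}

{\it Proof.} The Euler form vanishes on these charges, so the invariants do not depend on $\sigma$ and agree with those for Gieseker stability. Denote them by $J(k,\beta,n)$, allowing one dimensional sheaves as the case $k=0$. Let $PT$ be the stable pair series of $X$ in $K3$ fiber classes, with variables $x^mt^\beta$. By the product formula of \cite[Thm. 3]{GST}, for $m>0$ and effective $\beta$ the coefficient of $x^mt^\beta$ in $\log PT$ is
\begin{equation}\label{eq:GST}
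(-1)^{m-1}\sum_{k\geq0}(m+2k)\,J(k,\beta,k+m).
\end{equation}
The sheaves occurring here have $\ch_3=m$ and $\chi=m+2k$.

The series $PT$ is also computed by the Gromov-Witten/pairs correspondence \cite{Pa}, the Noether-Lefschetz correspondence \cite{MP} and the Katz-Klemm-Vafa formula \cite{PT}. Together they give
\[
\log PT=\sum_{\beta}\sum_{d\geq1}\frac1d\sum_{h\geq0}NL_{h,\beta}\,P_h\big(-(-x)^d\big)\,t^{d\beta}.
\]
Here $NL_{h,\beta}$ is the coefficient of $q^{\beta^2/2-h+1}$ in $-2E_4E_6$ \cite{KMPS,RY}, and $P_h$ is the Kawai-Yoshioka series \cite{KY}. For $m>0$ the coefficient of $x^m$ in $P_h$ is
\[
(-1)^{m-1}\sum_{k\geq0}(m+2k)\,\chi_{\rm top}\big(K3^{[h-k(k+m)]}\big).
\]
Since $\sum_h\chi_{\rm top}(K3^{[h]})q^{h-1}=\eta^{-24}$, the value of \eqref{eq:GST} is unchanged if $J$ is replaced by the right hand side of \eqref{eq:hecke}.

Let $J'$ be the difference of the two sides of \eqref{eq:hecke}. Then
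\[
\sum_{k\geq0}(m+2k)\,J'(k,\beta,k+m)=0.
\]
Both sides of \eqref{eq:hecke} are invariant under twisting by $H$. For $k>0$ both vanish at $(k,\beta,k+m)$ unless $\beta^2\geq2km$. For $J$ this is the Bogomolov inequality of \cite[Lemmas 4.4 and 4.5]{Di}. Taking $m$ large and using periodicity in $m$ gives $J'=0$ in rank zero. Next twist a vector of rank $k>0$ by $lH$. As $l\to\infty$ the ratio $\beta^2/2m$ tends to $k$, so only ranks at most $k$ occur in the above relation. Hence $J'=0$ by induction on $k$.

Formula \eqref{eq:hecke} implies $(S.1)$. All kernels $K_{kl}$ vanish, so only the terms with $m=1$ contribute to \eqref{eq:Z}. By \eqref{eq:siegel}, $Z_D$ is a constant times $\sqrt y\,E_4E_6\eta^{-24}$ times the Siegel theta function of an even unimodular lattice of signature $(1,1)$. This satisfies $(S.2)$, since $c_2D=24$. Comparing terms in \eqref{eq:hecke} and \eqref{eq:siegel} shows that $Z_{kD}$ is a constant multiple of
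\[
\sum_{dd'=k}\ \sum_{l\ {\rm mod}\ d'}d'^{\,2}\,Z_D\Big(\frac{d\tau+l}{d'},\,dz\Big).
\]
This is a Hecke transform in weight $-2$, so it also satisfies $(S.2)$. \hfill$\Box$

\subsection{Multiples of the section}

Fix $r\geq2$. One has $B_{r\Theta}=\Pic(B)+rK_B/2$, with $n(\beta)=\beta^2/2r$, and the functions $h$ of Lemma \ref{Hone} are periodic under $r\Pic(B)$. Let $S=\pi^*C$ with $C=\Xi$ or $C=C_0$, and put $m=-C^2\in\{0,1\}$. The class $S$ has no proper summands. Modulo its radical, $Q_S$ is the unimodular lattice $\IZ C\oplus\IZ f$, in which $C^2=m-2$, $C\cdot f=1$, $f^2=0$. Thus $d(S)=1$. For $\beta\in V^*$ define
\[
O^S_\beta(h)=\sum_{\substack{\beta_1\in B_{r\Theta},\ \beta_2\in B_S\\\beta_1+\beta_2=\beta}}(-1)^\chi\chi\,h(\beta_1)\,q^{-n(\beta_1)-n(\beta_2)},\qquad\chi=\beta_1S-r\beta_2\Theta.
\]
Given one decomposition of $\beta$, the others are $(\beta_1+lC,\beta_2-lC)$ with $l\in\IZ$. Put $d=\beta_1S$, $e=\beta_2\Theta$ and $\kappa=m+r(2-m)$. Up to a nonzero factor, $O^S_\beta(h)$ is the convergent series
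\begin{equation}\label{eq:obstruction}
\sum_{l\in\IZ}(-1)^{\kappa l}\,\chi_l\,q^{\chi_l^2/2r\kappa}\,h(\beta_1+lC),\qquad\chi_l=d-re-\kappa l.
\end{equation}
All pairs $\beta_1\in B_{r\Theta}$, $e\in\IZ+m/2$ occur. The two cases in the next proof are linear counterparts of the vanishing theorem on ruled surfaces and of the blow-up formula, compare \cite{Yo}.

\begin{lemm}\label{injective}
Let $r\geq2$ and let $\tau$ be arbitrary. If $O^D_\beta(h)=O^{D'}_\beta(h)=0$ for all $\beta$, then $h=0$.
\end{lemm}

{\it Proof.} For $S=D$ the equations are
\[
\sum_lx_l\,q^{x_l^2}\,h(\beta_1+l\Xi)=0,\qquad x_l=l+\frac e2-\frac d{2r},\qquad e\in\IZ.
\]
This system is invariant under translation in $l$. So it holds for each character $\ex(lt)$, $t\in\frac1r\IZ$, which occurs in the periodic sequence $h(\beta_1+l\Xi)$. Set $\theta_e(w)=\sum_{x\in\IZ+e/2}q^{x^2}\ex(xw)$. The equations for this character become
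\[
\theta_e'(w)=\frac{\pi id}{r}\,\theta_e(w),\qquad w=t-d\tau/r,\qquad e=0,1.
\]
Hence the Wronskian of $\theta_0,\theta_1$ vanishes at $w$. In the variable $w/2$ these are the second order theta functions. They define the double cover $\IC/(\IZ+\tau\IZ)\to\mathbb P^1$ ramified at the $2$-torsion points. Therefore $w\in\IZ+\tau\IZ$. It follows that $h$ is supported on the classes with $\beta_1\cdot\Xi\equiv0$ mod $r$, and is invariant under translation by $\Xi$.

If $a=0$, the same argument for $D'$ shows that $h$ is supported on $\beta_1\cdot C_0\equiv0$ mod $r$. Since $\Xi\cdot C_0=1$, this forces $h=0$.

Let $a=1$ and suppose $h(\beta_1)\neq0$. Then $h(\beta_1+lC_0)$ equals $h(\beta_1)$ for $l\in r\IZ$ and vanishes otherwise. For $S=D'$ one has $\kappa=r+1$, so all remaining signs in \eqref{eq:obstruction} are positive. Set
\[
\phi(w)=\sum_{x\in d+r\IZ}q^{x^2/2r}\ex(xw),\qquad\theta(w)=\sum_{e\in\IZ+1/2}q^{e^2/2}\ex(ew).
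\]
Up to nonzero factors, the series \eqref{eq:obstruction} are the Fourier coefficients of $\phi'\theta-r\phi\theta'$. Their vanishing makes $\phi$ a constant multiple of $\theta^r$. This is impossible, because $\phi$ has simple zeros. \hfill$\Box$

\begin{prop}\label{section}
S-duality holds for $r\Theta$ for all $r\geq1$.
\end{prop}

{\it Proof.} For $r=1$ the moduli spaces are the Hilbert schemes of points of $B$. They are smooth of even dimension, so the invariants are their Euler numbers. By G\"ottsche's formula, $Z_\Theta$ is a constant times $\sqrt y\,\eta^{-4}$ times the Siegel theta function of $\Pic(B)$ with characteristic $(K_B/2,K_B/2)$. This lattice is unimodular of signature $(1,1)$, so its theta function has weight $(1/2,1/2)$ and trivial multiplier. Since $c_2\Theta=-4$, the claim follows.

Let $r\geq2$ and assume the result for smaller multiples. Let $S\in\{D,D'\}$ and $P=r\Theta+S$, and let $\CP$ be the set of summands of $P$.

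\smallskip
{\it Step 1. Normalization.} The invariants of class $S$ do not depend on $\sigma$. They vanish unless $\beta\in B_S$, since otherwise twisting by the radical of $Q_S$ would contradict $(W.2)$. As $d(S)=1$, they depend only on $n-n(\beta)$. They are not all zero. For a $K3$ class this follows from Lemma \ref{hecke}. For the rational elliptic surface, the moduli spaces are disjoint unions of Hilbert schemes of points.

Equation \eqref{eq:wall} is linear in the invariants of the classes $s\Theta+S$, $0\leq s\leq r$. Dividing all their series $\sum_nDT_\sigma(s\Theta+S,\beta,n)q^{-n}$ by one nonzero Laurent series in $q$ therefore gives another wall-crossing system $\Omega$. It can be arranged that, for some constant $n_0$,
\[
\Omega_\sigma(S,\beta,n(\beta)+n_0)=1,\qquad\beta\in B_S,
\]
and all other invariants of class $S$ vanish. The invariants of the classes $s\Theta$ are unchanged. By Corollary \ref{growth}$(iii)$, the classes $s\Theta+S$ with $s<r$ are tempered for $\Omega$.

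\smallskip
{\it Step 2. The class $r\Theta$ is tempered.} Fix $\omega$. For $\gamma_1=(r\Theta,\beta_1,n_1)$ with $\beta_1\in B_{r\Theta}$, let $\Omega_*(\gamma_1)$ be the invariant at $b_*=\pi^*\beta_1/r$. By $(W.1)$ and $(W.2)$,
\[
\hat h(\beta_1)=\sum_{n_1}\Omega_*(\gamma_1)\,q^{n(\beta_1)-n_1}
\]
is a formal Laurent series in a fixed root of $q$, and depends only on $\beta_1$ mod $r\Pic(B)$.

Since $P$ is not hyperbolic, there is $\lambda\in V$ with $\omega P\lambda=0$ and $P\lambda^2>0$. The linear forms $\omega\Theta$ and $\omega S$ are independent by hard Lefschetz, so one may also assume $\omega\Theta\lambda\neq0$. Fix $\beta$, and let $\gamma=(P,\beta,-N)$ with $N\to\infty$. Choose $b_0$, independent of $N$, such that $\gamma$ has slope zero on the line $b_t=b_0+t\lambda$. By $(W.2)$, $\Omega(\gamma)$ vanishes at $t=\pm A\sqrt N$ for a large constant $A$. Hence its jumps on this interval add up to zero.

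In \eqref{eq:BCH}, an invariant of class $r\Theta$ can only occur in a quadratic term, together with one of class $S$. All other terms contribute $e^{o(N)}$, as in Lemma \ref{jumps}. The quadratic terms in question are indexed by the decompositions $\gamma=\gamma_1+\gamma_2$ with $\gamma_2=(S,\beta_2,n(\beta_2)+n_0)$. For each of them the two slopes cross exactly once on the line, always in the same direction. The crossing point is a nonconstant affine function of the integer $l$ in \eqref{eq:obstruction}.

If $\Omega_*(\gamma_1)\neq0$, then \eqref{eq:hodge} bounds $n^b(\gamma_1)$ and $n^b(\gamma_2)$ from above at the crossing point. So this point lies in the chosen interval. Conversely, the interval contains $O(\sqrt N)$ crossing points. Near each of them, Lemma \ref{jumps} gives $\Omega_{(\omega,b_t)}(\gamma_1)=\Omega_*(\gamma_1)$ up to an error $e^{o(N)}$. Consequently the coefficient of $q^N$ in $q^{-n_0}O^S_\beta(\hat h)$ is bounded by $e^{o(N)}$.

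Thus all series $O^S_\beta(\hat h)$ converge for $0<|q|<1$. They are linear forms in the $r^2$ components of $\hat h$, with convergent coefficients. By Lemma \ref{injective}, these forms have rank $r^2$ at every $\tau$. Cramer's rule shows that $\hat h$ is the expansion of a meromorphic function without poles for $0<|q|<1$. Hence its coefficients are bounded by $e^{o(N)}$, and $r\Theta$ is tempered by Lemma \ref{jumps}. Corollary \ref{growth}$(iii)$ then shows that $P$ is tempered for $\Omega$.

\smallskip
{\it Step 3. Invariance.} Choose a base point $\sigma_0$ with rational $\omega$. Set $g=g(\tau)$ and $g'=M^*g(M\tau)$ for the system $\Omega$. By induction, Theorem \ref{main} and Lemma \ref{Hone}, one may change $g'$ within its class so that
\[
g'=g\exp\delta^h\qquad{\rm in\ the\ degrees}\ s\Theta,\ s\leq r,
\]
where $\delta^h$ has degree $r\Theta$. The function $h$ does not depend on $S$. It must be shown that $h=0$.

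The degree $S$ parts of $g$ and $g'$ are nonzero classes in the one dimensional space $H^1(A_\tau,\CL_S)$. Multiplying all degrees $s\Theta+S$ of $g'$ by one nonzero constant makes these classes equal. Since $H^1(A_\tau,\CL_{s\Theta+S})=0$ for $s>0$, one may then change $g'$ successively so that it agrees with $g$ in the degrees $s\Theta+S$, $s<r$. These operations do not affect the degrees $s\Theta$. The restriction of $g'$ to the real periods $L\subset\Pi_\tau$ is now concentrated in degree $P$. It can be removed by a coboundary, because $V_\IC/L$ is Stein. All values of $g$ and $g'$ are then invariant under the real periods.

Write $\lambda$ for the period $\tau\lambda$. Choose $\lambda_1,\lambda_2\in L$ spanning a lattice $\Lambda$ on which $Q_P$ is positive definite, with
\[
\omega S\lambda_1=\omega\Theta\lambda_2=0,\qquad\omega\Theta\lambda_1>0,\qquad\omega S\lambda_2>0.
\]
Any general rational positive plane contains such vectors. The degree $S$ part $\varepsilon$ of $\log g$ is $q^{-n_0}\delta^1$. By \eqref{eq:delta}, $\varepsilon_{\lambda_1}=0$ and $\delta^h_{\lambda_2}=0$. Hence $\varepsilon_{\lambda_2}$ is invariant under $\lambda_1$, and $\delta^h_{\lambda_1}$ is invariant under $\lambda_2$. Take the logarithm of the relation
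\[
g_{\lambda_1}\cdot\lambda_1(g_{\lambda_2})=g_{\lambda_2}\cdot\lambda_2(g_{\lambda_1})
\]
and subtract it from the same relation for $g'$. In degree $P$ this gives
\begin{equation}\label{eq:cup}
[\delta^h_{\lambda_1},\varepsilon_{\lambda_2}]=(\lambda_2-1)x_1-(\lambda_1-1)x_2,
\end{equation}
where $x_k$ is the degree $P$ part of $\log g'_{\lambda_k}-\log g_{\lambda_k}$.

An element $x$ of degree $P$ invariant under the real periods has a Fourier expansion $\sum x_\beta\,\ex(\beta z)$ with bounded coefficients. The series
\[
T_\beta(x)=\sum_{\lambda\in\Lambda}(\lambda x)_\beta=\sum_{\lambda\in\Lambda}\pm\,x_{\beta-P\lambda}\,q^{P\lambda^2/2-\beta\lambda}
\]
converges, since $Q_P$ is positive definite on $\Lambda$. It is invariant under $\Lambda$, so it annihilates the right hand side of \eqref{eq:cup}. On the other hand, the translates of $\delta^h_{\lambda_1}$ by $\IZ\lambda_1$ add up formally to $\sum h(\beta_1)e_{(r\Theta,\beta_1,n(\beta_1))}$, the sum being over all of $B_{r\Theta}$. The analogous statement holds for $\varepsilon_{\lambda_2}$. By \eqref{eq:bracket}, the value of $T_\beta$ on the left hand side of \eqref{eq:cup} is a nonzero multiple of $O^S_\beta(h)$.

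Therefore $O^S_\beta(h)=0$ for all $\beta$ and both choices of $S$. Lemma \ref{injective} gives $h=0$, and Theorem \ref{main}$(i)$ completes the induction. \hfill$\Box$

\subsection{Proof of Theorem \ref{pencil}}

By Lemma \ref{signature}, the summands of $r\Theta+kD$ are the nonzero classes $r'\Theta+k'D$ with $0\leq r'\leq r$ and $0\leq k'\leq k$. Those with $r'=0$ or $k'=0$ satisfy S-duality by Lemma \ref{hecke} and Proposition \ref{section}. The others are not hyperbolic. So $(i)$ follows from Theorem \ref{main}$(ii)$ by induction on $r+k$.

For $(ii)$, consider a summand $r'\Theta+\pi^*C'$ of $r\Theta+\pi^*C$. If $r'\leq r_0$ it is covered by the hypothesis, and if $C'=0$ by Proposition \ref{section}. In the remaining case, the Hodge index theorem on $B$ and $K_B^2=8$ give
\[
C'^{\,2}\leq\frac{(K_B\cdot C')^2}{8}\leq\frac{|K_B\cdot C|}{8}\,|K_B\cdot C'|<r'\,|K_B\cdot C'|.
\]
By Lemma \ref{signature} this summand is not hyperbolic, and Theorem \ref{main}$(ii)$ again applies by induction. \hfill$\Box$

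\end{document}
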